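\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Alt}{Alt}
\numberwithin{equation}{section}

\title{Rational connectedness of Galois closures and a Helly theorem for finite covers}
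\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galois closure of a cover of degree $d$ is a component of its $d$-fold fiber power. We prove that a fiber power whose order depends only on the dimension already detects whether the Galois closure is rationally connected. More precisely, for every $n$ there is an $N$ such that, if all components of the $N$-fold fiber power of a cover of $n$-dimensional complex varieties are rationally connected, then so is the Galois closure. More generally, a bounded fiber power computes the dimension of the maximal rationally connected quotient of the Galois closure. The proof combines a Carath\'eodory type theorem for pseudo-effective adjoint divisors, which we deduce from the boundedness of Fano varieties, with a bound for bases of permutation groups.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is called \emph{rationally connected} if two general points of it lie on a rational curve. Unirational varieties and Fano manifolds are the standard examples. The property passes from a finite cover to its base, but it rarely passes from a cover to its Galois closure. For instance, the Galois closure of a rational function $f\colon\PP^1\to\PP^1$ can have genus zero only if the monodromy group of $f$ is a finite subgroup of $\mathrm{PGL}_2(\C)$.

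Between a cover and its Galois closure lie the components of the fiber powers, which are defined by the equations
\begin{equation}\label{eq:power}
f(y_1)=f(y_2)=\dots=f(y_m).
\end{equation}
For curves, these objects have been studied at length in connection with equations with separated variables; see \cite{Fried} for an account. Pakovich described the rational functions whose Galois closure has genus at most one in \cite{PakNorm}. In \cite{PakTame,PakLower} he bounded from below the genera of components of $f(x)=g(y)$, under the assumption that \eqref{eq:power} has no component of genus at most one outside the diagonals.

In higher dimension, Prokhorov and Shramov \cite{PS} proved that a finite group acting faithfully on a rationally connected variety has an abelian subgroup of index bounded in terms of the dimension. Their proof assumed the boundedness of Fano varieties, later established by Birkar \cite{BAB}. Pukhlikov \cite{Puk} showed that a general Fano hypersurface of index one and dimension at least $5$ has no nontrivial rationally connected abelian cover at all.

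These two results concern covers that are Galois. To apply them to an arbitrary cover of degree $d$, one needs a priori to control \eqref{eq:power} for $m$ as large as $d-1$. This leads to the following uniformity problem.

\begin{question}\label{q:main}
Is the rational connectedness of the Galois closure of a cover detected by a fiber power whose order is independent of the degree?
\end{question}

We have not found the question in print, and we know of no such bound in dimension at least $2$, even for disjoint unions of cyclic covers of the plane. For curves one can appeal to the Riemann--Hurwitz formula. In higher dimension the ramification along exceptional divisors also matters, and the singularities of the branch locus are arbitrary.

Our main result answers Question \ref{q:main} in every dimension. Covers are allowed to be disconnected, and we only consider components that dominate the base (see Definition \ref{def:cover}).

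\begin{theorem}\label{thm:main}
For every $n\ge1$ there are integers $N=N(n)$ and $J=J(n)$ with the following property. Let $Y\to X$ be a cover of a complex variety of dimension at most $n$, and assume that every component of the $N$-fold fiber power $Y\times_X\dots\times_XY$ is rationally connected. Then
\begin{itemize}
\item[(i)] the Galois closure of the cover is rationally connected, and hence so is every component of every fiber power;
\item[(ii)] the monodromy group has a normal abelian subgroup of index at most $J$ which is generated by $n$ elements.
\end{itemize}
\end{theorem}

The new assertion is (i), from which (ii) follows by \cite{PS,BAB}. In terms of algebraic equations we obtain a criterion for being almost solvable by radicals.

\begin{cor}\label{cor:roots}
Let $K=\C(x_1,\dots,x_n)$ and let $P\in K[u]$ be a nonconstant polynomial of any degree. Suppose that adjoining to $K$ at most $N(n)$ roots of $P$ always gives a unirational field. Then the splitting field of $P$ is obtained by adjoining $n$ radicals to a Galois extension of $K$ of degree at most $J(n)$.
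\end{cor}

\begin{remark}
The integer $N(n)$ must grow with the dimension. Example \ref{ex:sparse} shows that $N(n)\ge n+2$, even if one only considers irreducible covers. We do not give an explicit upper bound.
\end{remark}

When the components of $Y$ are Galois over $X$, Theorem \ref{thm:main} becomes a statement of Helly type. We prove this case first, together with its analogue for uniruled varieties.

\begin{theorem}\label{thm:helly}
For every $n\ge1$ there is an integer $N'=N'(n)$ with the following property. Let $K$ be a complex function field of dimension at most $n$, and let $L_1,\dots,L_s$ be finite Galois extensions of $K$. If every compositum of at most $N'$ of the $L_i$ is rationally connected (respectively, uniruled), then $L_1\cdots L_s$ is rationally connected (respectively, uniruled).
\end{theorem}

Bounds for finite group actions say nothing when the Galois groups are cyclic of coprime orders, since every cyclic group acts on $\PP^1$. In this case the theorem reads as follows.

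\begin{cor}\label{cor:cyclic}
Let $K$ be a complex function field of dimension at most $n$ and let $f\in K^\times$. If $K(f^{1/m})$ is not rationally connected, then $m$ has a divisor $m'$, with at most $N'(n)$ distinct prime factors, such that $K(f^{1/m'})$ is not rationally connected.
\end{cor}

We also prove a version of Theorem \ref{thm:main} that applies to every cover. The failure of rational connectedness is measured by the dimension of the maximal rationally connected (MRC) quotient, and this invariant is again computed by a bounded fiber power.

\begin{theorem}\label{thm:mrc}
Let $Y\to X$ be a cover of a complex variety of dimension $n\ge1$. Then the $nN(n)$-fold fiber power of the cover has a component whose MRC quotient has the same dimension as the MRC quotient of the Galois closure. In particular, if the Galois closure is not uniruled, then some component of this fiber power is not uniruled.
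\end{theorem}

The argument has a geometric part and a group-theoretic part. If a Galois cover is not uniruled, its branch divisor $\Delta$ on a suitable model of the base makes $K_X+\Delta$ pseudo-effective. A result of Birkar allows us to cap the ramification indices in $\Delta$. We then show that all but a bounded number of its components can be discarded (Theorem \ref{thm:support}). The ramification that remains is produced by boundedly many of the given covers. In the second part we show that, under the hypothesis of Theorem \ref{thm:main}, the Galois closure of each component of $Y$ is generated by a bounded number of sheets (Proposition \ref{prop:base}). Here we use a theorem of Gluck, Seress and Shalev \cite{GSS}, and through it the classification of finite simple groups. Theorem \ref{thm:helly} does not depend on the classification.

\begin{remark}
Theorem \ref{thm:support} resembles Carath\'eodory's theorem in convex geometry, but its bound does not involve the dimension of the ambient vector space, which is the Picard number of $X$. Its proof draws on two known ideas. Hacon and McKernan \cite{HM} studied the boundary of the region of pseudo-effective adjoint divisors by means of the associated fibrations. The boundedness of the fibers of such fibrations is exploited in the literature on Fujita invariants, for example in \cite{HJ,LTT}.
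\end{remark}

\section{Setting and notation}

Varieties are irreducible and defined over $\C$. A \emph{function field} is a finitely generated extension of $\C$, and its dimension is its transcendence degree. It is called rationally connected, or uniruled, if a smooth projective model has this property. A point is rationally connected and is not uniruled. The algebraic closure of a function field is abstractly isomorphic to $\C$, so results over $\C$ also apply to geometric generic fibers.

We use the language of pairs as in \cite{KM}. We write $a(v;X,\Delta)$ for the \emph{log} discrepancy of a divisorial valuation $v$. A pair is $\varepsilon$-lc if all its log discrepancies are at least $\varepsilon$. By \cite{BDPP}, a smooth projective variety is not uniruled if and only if its canonical divisor is pseudo-effective.

For a function field $L$ we denote by $R(L)\subseteq L$ the function field of its MRC quotient. We shall need the following properties, for which we refer to \cite[Section IV.5]{Kollar} and \cite[Corollary 1.4]{GHS}.
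\begin{itemize}
\item The field $R(L)$ is algebraically closed in $L$ and is not uniruled. The geometric generic fiber of $L/R(L)$ is rationally connected, and $L$ is rationally connected exactly when $R(L)=\C$.
\item An inclusion $L\subseteq L'$ gives $R(L)\subseteq R(L')$. Thus $R(L)$ is preserved by the automorphisms of $L$, and a subfield of a rationally connected field is rationally connected.
\item If $F\subseteq L$ and the components of the geometric generic fiber of $L/F$ are rationally connected, then $R(L)$ is algebraic over $F$.
\end{itemize}

\begin{definition}\label{def:cover}
A \emph{cover} of a variety $X$ is a morphism $Y\to X$, where $Y$ is a nonempty finite disjoint union of varieties, each dominant and generically finite over $X$. Let $K=\C(X)$ and fix an algebraic closure $\overline K$. The $\overline K$-points of the generic fiber are the \emph{sheets} of the cover, and they form a finite set $\Omega$.

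For $S\subseteq\Omega$ we let $L_S\subseteq\overline K$ be the field generated over $K$ by the coordinates of the sheets in $S$. The field $L=L_\Omega$ is the \emph{Galois closure} and $G=\Gal(L/K)$ is the \emph{monodromy group} of the cover.
\end{definition}

\begin{remark}\label{rmk:orbits}
The group $G$ acts faithfully on $\Omega$, and $L_S$ is the fixed field of the pointwise stabilizer $G_{(S)}$ of $S$. The components of the $m$-fold fiber power that dominate $X$ correspond to the orbits of $G$ on $\Omega^m$. The orbit of $(\omega_1,\dots,\omega_m)$ gives the function field $L_{\{\omega_1,\dots,\omega_m\}}$. Hence the hypothesis of Theorem \ref{thm:main} says that $L_S$ is rationally connected whenever $|S|\le N$.

A set $S$ with $G_{(S)}=1$, or equivalently $L_S=L$, is called a \emph{base} of the permutation group $G$.
\end{remark}

We use the result of Prokhorov and Shramov in the following form.

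\begin{theorem}[{\cite[Theorems 1.8 and 4.2]{PS}, \cite{BAB}}]\label{thm:jordan}
There is an integer $J=J(n)$ such that every finite group of $\C$-automorphisms of a rationally connected function field of dimension at most $n$ has a normal abelian subgroup of index at most $J$ generated by $n$ elements.
\end{theorem}

The bound on the number of generators comes from \cite[Theorem 4.2]{PS}: a subgroup of bounded index fixes a point of a smooth equivariant model, and so embeds in $\mathrm{GL}_n(\C)$.

From now on $n$ is fixed. We call a finite group \emph{small} if it satisfies the conclusion of Theorem \ref{thm:jordan}, and we put
\[
r=n+J,\qquad c=J\cdot(J!)^n.
\]
Subgroups and quotients of small groups are small. A small group is generated by $r$ elements, and its $J!$-th powers generate an abelian subgroup. A small group of exponent dividing $J!$ has order at most $c$.

The next two examples give lower bounds for the constants in our theorems.

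\begin{example}
Let $K=\C(x_1,\dots,x_n)$ and $x_0=1-x_1-\dots-x_n$. Fix $m\ge n+2$ and let $L_i=K(x_i^{1/m})$ for $0\le i\le n$. The compositum of any $n$ of these fields is rational. The compositum of all of them is the function field of the Fermat hypersurface of degree $m$ in $\PP^{n+1}$, which is not uniruled. Therefore $N'(n)\ge n+1$.
\end{example}

\begin{example}\label{ex:sparse}
Let $d>n+1$ and consider the polynomial
\[
p(u)=u^d+a_nu^n+\dots+a_1u+a_0
\]
over $\C(a_0,\dots,a_n)$. Its Galois group is the symmetric group of degree $d$, because this is already true for the specialization $u^d+u+a_0$. Give $a_i$ the weight $d-i$ and the roots of $p$ the weight $1$. Let $K\subseteq\C(a_0,\dots,a_n)$ be the subfield of weight zero, which has dimension $n$. The element $\tau=a_0/a_1$ has weight $1$, and $\tau^{-d}p(\tau u)\in K[u]$ defines an irreducible cover with the same Galois group.

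Given $k\le n+1$ distinct roots $u_1,\dots,u_k$ of $p$, we can solve the equations $p(u_i)=0$ for $a_0,\dots,a_{k-1}$. The corresponding field $L_S$ is thus the weight zero part of the purely transcendental field $\C(u_1,\dots,u_k,a_k,\dots,a_n)$, and it is rational. On the other hand, for large $d$ the symmetric group is not small, so the Galois closure is not rationally connected. Therefore $N(n)\ge n+2$.
\end{example}

\section{Fano varieties and boundedness of the support}

The geometric part of the proof rests on two theorems of Birkar. One is the boundedness of varieties of Fano type.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{BAB}}]\label{thm:BAB}
Let $\varepsilon>0$. Consider the projective varieties $F$ of dimension at most $n$ that carry a big boundary $B$ such that $(F,B)$ is $\varepsilon$-lc and $K_F+B\sim_\R0$. These varieties form a bounded family.
\end{theorem}

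In particular there is $C=C(n,\varepsilon)$ such that every such $F$ has Picard number at most $C$ and a projective embedding of degree at most $C$. The other theorem will let us cap ramification indices.

\begin{theorem}[{\cite[Section 5]{BirPol}}]\label{thm:cap}
There is an integer $\ell=\ell(n)\ge2$ with the following property. Let $X$ be a smooth projective variety of dimension at most $n$, let $\sum D_j$ be a simple normal crossing divisor, and let $e_j$ be positive integers. If $K_X+\sum(1-1/e_j)D_j$ is pseudo-effective, then so is
\[
K_X+\sum\Bigl(1-\frac1{\min\{e_j,\ell\}}\Bigr)D_j .
\]
\end{theorem}

Birkar's statement concerns projective lc pairs $(X,B)$ of fixed dimension whose coefficients lie in a fixed set satisfying the descending chain condition. It gives an integer $l$ such that $K_X+B$ stays pseudo-effective when each coefficient $b$ is replaced by $\lfloor lb\rfloor/l$. For $b<1$ this number is at most $\min\{b,1-1/l\}$, which gives the form above.

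We now bound the number of components.

\begin{theorem}\label{thm:support}
For every $\varepsilon\in(0,1/2]$ there is an integer $M=M(n,\varepsilon)$ with the following property. Let $X$ be a smooth projective variety of dimension at most $n$, and let $\sum_{j=1}^sD_j$ be a simple normal crossing divisor with prime components $D_j$. Let $d_j\in[\varepsilon,1-\varepsilon]$, and assume that $K_X+\sum_{j=1}^sd_jD_j$ is pseudo-effective. Then $K_X+\sum_{j\in\Sigma}d_jD_j$ is pseudo-effective for some set $\Sigma$ of at most $M$ indices.
\end{theorem}

\begin{proof}
It is enough to find, for each ample $\Q$-divisor $A$, a set $\Sigma$ of at most $M$ indices such that $K_X+A+\sum_{j\in\Sigma}d_jD_j$ is pseudo-effective. Indeed, one and the same set then works for $A/k$ for infinitely many integers $k$, and the pseudo-effective cone is closed.

Up to $\Q$-linear equivalence we may take $A$ to be a general very ample divisor multiplied by a coefficient at most $1/2$. For $t$ in the box $\prod_j[0,d_j]$ we put $B_t=A+\sum t_jD_j$. The pair $(X,B_t)$ is $\varepsilon$-lc and $B_t$ is big. The set
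\[
\mathcal Q=\Bigl\{t\in\prod_j[0,d_j]: K_X+B_t\text{ is pseudo-effective}\Bigr\}
\]
is compact, convex and nonempty. We fix an extreme point $t$ of $\mathcal Q$ at which the function $\sum t_j$ attains its minimum on $\mathcal Q$. We will bound the cardinality of $\Sigma=\{j:t_j>0\}$.

By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM}, the pair $(X,B_t)$ has a $\Q$-factorial log terminal model $\varphi\colon X\dashrightarrow X'$, and
\[
K_{X'}+\varphi_*B_t\sim_\R g^*H
\]
for a surjective morphism $g\colon X'\to Z$ with connected fibers and an ample $\R$-divisor $H$ on the normal projective variety $Z$. The pair $(X',\varphi_*B_t)$ is again $\varepsilon$-lc. Let $F$ be the geometric generic fiber of $g$, and let $\delta_j\in\Pic(F)\otimes\Q$ be the class of the restriction of $\varphi_*D_j$.

\smallskip
\emph{Claim. If $\sum w_j\delta_j=0$ with $w_j\in\Q$, then $K_X+B_t+\lambda\sum w_jD_j$ is pseudo-effective for all real $\lambda$ close enough to $0$.}
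\smallskip

Put $W=\sum w_jD_j$. A multiple of $\varphi_*W$ is principal on the generic fiber of $g$, so $\varphi_*W\sim_\Q W'$ for a $\Q$-divisor $W'$ none of whose components dominates $Z$. If $Z$ is a point, then $W'=0$. Otherwise the image of the support of $W'$ lies in an effective Cartier divisor of $Z$. In both cases $g^*H+\lambda W'$ is pseudo-effective for small $|\lambda|$, since $H$ is ample.

Take a common resolution $p\colon X''\to X$, $q\colon X''\to X'$ and write $\varphi^*=p_*q^*$. This operation preserves pseudo-effectivity. By the definition of a log terminal model,
\[
K_X+B_t=\varphi^*(K_{X'}+\varphi_*B_t)+E,
\]
where $E$ is effective and contains every $\varphi$-exceptional prime divisor in its support. The divisor $W-\varphi^*\varphi_*W$ is $\varphi$-exceptional. Hence, in
\[
K_X+B_t+\lambda W\sim_\R\varphi^*(g^*H+\lambda W')+\bigl(E+\lambda(W-\varphi^*\varphi_*W)\bigr),
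\]
the first summand is pseudo-effective and the second is effective for small $|\lambda|$. This proves the claim.

The claim has two consequences.
\begin{enumerate}
\item We have $\delta_j\neq0$ for every $j\in\Sigma$. Otherwise we could decrease $t_j$ without leaving $\mathcal Q$, contrary to the minimality of $\sum t_j$.
\item The classes $\delta_j$ with $0<t_j<d_j$ are linearly independent. A nontrivial relation among them would give a segment in $\mathcal Q$ with midpoint $t$, whereas $t$ is an extreme point.
\end{enumerate}

If $F$ is a point, then $\Sigma$ is empty by (1). Suppose that $m=\dim F\ge1$, and let $B_F$ be the restriction of $\varphi_*B_t$ to $F$. The pair $(F,B_F)$ satisfies the hypotheses of Theorem \ref{thm:BAB}. As $F$ is of Fano type, Kawamata--Viehweg vanishing gives $H^1(F,\mathcal O_F)=0$. So the dimension of $\Pic(F)\otimes\Q$ is the Picard number of $F$, and by (2) at most $C$ indices satisfy $0<t_j<d_j$.

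It remains to count the indices with $t_j=d_j$. Embed $F$ with degree at most $C$ and let $\gamma$ be a general linear section of dimension one. It is a smooth curve in the smooth locus of $F$, and adjunction gives
\[
B_F\cdot\gamma=-K_F\cdot\gamma\le(m-1)C+2.
\]
By (1), for each index with $t_j=d_j$ the restriction of $\varphi_*D_j$ to $F$ is a nonzero effective integral divisor. Such an index therefore contributes at least $\varepsilon$ to $B_F\cdot\gamma$. We conclude that $|\Sigma|\le C+(nC+2)/\varepsilon$.
\end{proof}

\begin{remark}
Both restrictions on the coefficients are necessary. On $\PP^2$, take $s$ general lines with coefficient $3/s$. On a smooth projective toric surface, take all the invariant curves with coefficient $1$. In either case the adjoint divisor is numerically trivial and no component can be removed.
\end{remark}

Combining Theorems \ref{thm:cap} and \ref{thm:support}, we obtain the uniruled case of Theorem \ref{thm:helly}. Given a family $(H_i)_{i\in I}$ of subgroups of a group and a subset $E\subseteq I$, we write $H_E=\bigcap_{i\in E}H_i$. For $E=\emptyset$ this is the whole group.

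\begin{proposition}\label{prop:uniruled}
There is an integer $\nu=\nu(n)\ge1$ with the following property. Let $L/K$ be a finite Galois extension of function fields of dimension at most $n$, with group $G$. Let $(H_i)_{i\in I}$ be normal subgroups of $G$ with trivial intersection. If $L$ is not uniruled, then $L^{H_E}$ is not uniruled for some $E\subseteq I$ with $|E|\le\nu$.
\end{proposition}

\begin{proof}
We begin by choosing a model of $K$ on which the relevant branch divisors are disjoint. Let $Y$ be a smooth projective model of $L$ on which $G$ acts, and let $\pi\colon Y\to X_0=Y/G$ be the quotient. Write $K_Y=\pi^*(K_{X_0}+\Delta_0)$. As $Y$ is not uniruled, $K_{X_0}+\Delta_0$ is pseudo-effective.

For a divisorial valuation $v$ of $K$, let $w$ be a divisorial valuation of $L$ above it and let $e(v)$ be the ramification index. The ramification formula (see the proof of \cite[Proposition 5.20]{KM}) gives
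\begin{equation}\label{eq:discr}
a(v;X_0,\Delta_0)=\frac{a(w;Y,0)}{e(v)}\ge\frac1{e(v)}.
\end{equation}
In particular $(X_0,\Delta_0)$ is klt. By \cite[Proposition 2.36]{KM} there is a log resolution $\mu\colon X\to X_0$ such that
\[
K_X+\Delta^+=\mu^*(K_{X_0}+\Delta_0)+\Delta^-,
\]
where $\Delta^+$ and $\Delta^-$ are effective without common components, and the components $D_j$ of $\Delta^+$ are smooth and pairwise disjoint. Let $e_j$ be the ramification index of $D_j$ in $L$. By \eqref{eq:discr}, the coefficient of $D_j$ in $\Delta^+$ is at most $1-1/e_j$. It follows that $e_j\ge2$ and that $K_X+\sum(1-1/e_j)D_j$ is pseudo-effective.

Put $e'_j=\min\{e_j,\ell\}$. We apply Theorem \ref{thm:cap}, and then Theorem \ref{thm:support} with $\varepsilon=1/\ell$. This gives a set $\Sigma$ of at most $M=M(n,1/\ell)$ indices such that $K_X+\Delta$ is pseudo-effective, where
\[
\Delta=\sum_{j\in\Sigma}\Bigl(1-\frac1{e'_j}\Bigr)D_j.
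\]

Next we select the subgroups. Fix $j\in\Sigma$ and let $C_j\subseteq G$ be an inertia group of $D_j$, so that $|C_j|=e_j$. The ramification index of $D_j$ in the Galois extension $L^{H_E}$ is $[C_j:C_j\cap H_E]$. If it is less than $e_j$, it can be increased by adding one element to $E$, because the $H_i$ have trivial intersection. Thus at most $\ell$ elements of $I$ are needed to make it at least $e'_j$. Doing this for each $j\in\Sigma$, we obtain a set $E$ with $|E|\le\ell M$ such that every $D_j$ with $j\in\Sigma$ has ramification index at least $e'_j$ in $L^{H_E}$.

Let $Y'$ be a smooth projective model of $L^{H_E}$ with a morphism $\psi\colon Y'\to X$. Consider a prime divisor of $Y'$, lying with ramification index $e$ above a divisorial valuation $v$ of $K$. Its coefficient in $K_{Y'}-\psi^*(K_X+\Delta)$ is
\[
e\cdot a(v;X,\Delta)-1.
\]
If $v$ is the valuation of $D_j$ with $j\in\Sigma$, this equals $e/e'_j-1\ge0$. For every other $v$ we have $a(v;X,\Delta)\ge1$, because the support of $\Delta$ is smooth \cite[Corollary 2.31]{KM}. So $K_{Y'}-\psi^*(K_X+\Delta)$ is effective. Therefore $K_{Y'}$ is pseudo-effective and $Y'$ is not uniruled.
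\end{proof}

\section{Bounding the number of sheets}

This section is purely group-theoretic. We first study a group through a family of small quotients, and then we bound the size of a base of a transitive group.

Let $\Gamma$ be a finite group and let $(H_i)_{i\in I}$ be normal subgroups with trivial intersection. Denote by $\Gamma^{J!}$ the subgroup generated by the $J!$-th powers, and set
\begin{equation}\label{eq:A}
A=\bigcap_{i\in I}H_i\,\Gamma^{J!}.
\end{equation}

\begin{lemma}\label{lemma:abelian}
Assume that $\Gamma/H_E$ is small whenever $|E|\le c$. Then $A$ is abelian, and $H_{E_0}\subseteq A$ for some $E_0\subseteq I$ with $|E_0|\le c$.
\end{lemma}

\begin{proof}
The image of $A$ in the small group $\Gamma/H_i$ is generated by $J!$-th powers, so it is abelian. Since $A$ embeds in the product of these images, it is abelian too.

Put $A_E=\bigcap_{i\in E}H_i\Gamma^{J!}$. The group $\Gamma/A_E$ is a quotient of $\Gamma/H_E$ of exponent dividing $J!$. Its order is thus at most $c$ when $|E|\le c$. Starting from the empty set, we add elements to $E$ one at a time, as long as this makes $A_E$ smaller. Each step at least doubles the index of $A_E$, and $2^c>c$. So the process stops after fewer than $c$ steps, at a set $E_0$ with $A=A_{E_0}\supseteq H_{E_0}$.
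\end{proof}

In the situation of Lemma \ref{lemma:abelian}, let $V=\Hom(A,\C^\times)$, written additively. Let $V_i\subseteq V$ be the group of characters that are trivial on $A\cap H_i$, and put $V_E=\sum_{i\in E}V_i$. By duality $V_E$ is the character group of $A/(A\cap H_E)$, which is a subgroup of $\Gamma/H_E$. Hence $V_I=V$, and
\begin{equation}\label{eq:rank}
V_E\text{ is generated by $r$ elements whenever }\Gamma/H_E\text{ is small}.
\end{equation}

The following lemma will be used to pass to the MRC quotient, on which the Galois group need not act faithfully. It is a Helly property for cosets, of the kind studied in \cite{DS}.

\begin{lemma}\label{lemma:cosets}
Put $h=c+r$, and assume that $\Gamma/H_E$ is small whenever $|E|\le h$. Then every normal subgroup $Z$ of $\Gamma$ satisfies
\[
\bigcap_{|E|\le h}ZH_E=Z.
\]
\end{lemma}

\begin{proof}
Let $p$ be a prime. By \eqref{eq:rank}, the image of $V_E$ in $V/pV$ has dimension at most $r$ whenever $|E|\le r+1$. Adding one index at a time so as to enlarge this image, we find a set $E_p$ with $|E_p|\le r$ and $V_{E_p}+pV=V$. Then $V/V_{E_p}$ has order prime to $p$, so $V_{E_p}$ contains all characters of $p$-power order.

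Suppose that $g$ lies in the intersection but not in $Z$, and let $E_0$ be as in Lemma \ref{lemma:abelian}. Multiplying $g$ by an element of $Z$, we may assume that $g\in H_{E_0}\subseteq A$. There are a prime $p$ and a character $\chi\in V$ of $p$-power order such that $\chi$ is trivial on $Z\cap A$ and $\chi(g)\ne1$. Write $g=za$ with $z\in Z$ and $a\in H_{E_0\cup E_p}$. Then $a\in A\cap H_{E_p}$, and consequently $z\in Z\cap A$. So $\chi(a)=\chi(z)=1$, a contradiction.
\end{proof}

To treat covers that are not Galois we need two classical results.

\begin{theorem}[{Thompson, see \cite[Satz III.12.3]{Huppert}}]\label{thm:thompson}
Let $p$ be an odd prime. If every abelian normal subgroup of a finite $p$-group is generated by $k$ elements, then every subgroup is generated by $k(k+1)/2$ elements.
\end{theorem}

\begin{theorem}[{Gluck, Seress and Shalev \cite{GSS}}]\label{thm:GSS}
A finite primitive permutation group with no section isomorphic to the alternating group $\Alt(d)$ has a base whose size is bounded in terms of $d$ alone.
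\end{theorem}

A transitive group may have an arbitrarily long chain of block systems. We cannot, therefore, add up the bounds of Theorem \ref{thm:GSS} along such a chain. Instead we show at each stage that the group is small, which brings the bound back to its initial value.

\begin{proposition}\label{prop:base}
There is an integer $b=b(n)$ with the following property. Let $G$ be a transitive permutation group on a finite set $\Omega$, and assume that
\begin{equation}\label{eq:star}
\Norm_G(U)/U\text{ is small for every subgroup }U\supseteq G_{(S)}\text{ with }|S|\le b.
\end{equation}
Then $G$ is small and has a base of size at most $2J$.
\end{proposition}

\begin{proof}
The second assertion follows from the first. Indeed, a normal abelian subgroup of index at most $J$ has at most $J$ orbits on $\Omega$. Choose one point in each. An element of this subgroup that fixes a point fixes the whole orbit of that point. So the pointwise stabilizer of the chosen points meets the subgroup trivially, and has order at most $J$. At most $J$ further points then give a base.

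Let $s=r(r+1)/2+1$, and let $b_0$ be the bound of Theorem \ref{thm:GSS} for $d=3s$. We set
\[
m=c+(r+1)^{r+1},\qquad b=\max\{2J+mb_0,\ 9^{r+1}\},
\]
and we argue by induction on $|\Omega|$. The case $|\Omega|=1$ is trivial. By \eqref{eq:star} with $U=1$, it suffices to find a base of size at most $b$.

Let $B_0$ be a minimal block with more than one element, possibly $B_0=\Omega$. Let $I$ be the set of its translates, and let $\Gamma$ be the kernel of the action of $G$ on $I$. An element that fixes a point stabilizes the block containing it, so the action of $G/\Gamma$ on $I$ again satisfies \eqref{eq:star}. By induction it has a base of size at most $2J$. Choosing a point in each block of this base, we get a set $S_0\subseteq\Omega$ with
\[
|S_0|\le2J,\qquad G_{(S_0)}\subseteq\Gamma.
\]

The stabilizer of $B_0$ induces a primitive group $P$ on $B_0$. Suppose that $P$ has a subgroup $Q\cong(\Z/3\Z)^{r+1}$. For each nontrivial element of $Q$ choose a $Q$-orbit on which it acts nontrivially, and let $T$ be the union of these orbits. Then $|T|\le9^{r+1}$ and $Q$ acts faithfully on $T$. The setwise stabilizer of $T$ in $G$ normalizes $G_{(T)}$, so $Q$ embeds in $\Norm_G(G_{(T)})/G_{(T)}$. By \eqref{eq:star} the group $Q$ is small, which is impossible because it needs $r+1$ generators.

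Thus every abelian $3$-subgroup of $P$ is generated by $r$ elements. By Theorem \ref{thm:thompson}, every $3$-subgroup of $P$ is generated by fewer than $s$ elements. It follows that $P$ has no section $(\Z/3\Z)^s$, and hence no section $\Alt(3s)$. By Theorem \ref{thm:GSS}, $P$ has a base of size at most $b_0$. For each block $B\in I$ we choose a translate $T_B\subseteq B$ of this base.

Let $H_B$ be the pointwise stabilizer of $B$ in $\Gamma$. These groups are normal in $\Gamma$, have trivial intersection, and satisfy $gH_Bg^{-1}=H_{gB}$ for $g\in G$. For $E\subseteq I$ we have
\begin{equation}\label{eq:SE}
H_E\supseteq G_{(S_E)},\qquad\text{where }S_E=S_0\cup\bigcup_{B\in E}T_B.
\end{equation}
If $|E|\le m$, then $|S_E|\le b$, and so $\Gamma/H_E$ is small by \eqref{eq:star}. We may therefore apply Lemma \ref{lemma:abelian} to the family $(H_B)_{B\in I}$. It gives the abelian group $A$ of \eqref{eq:A} and a set $E_0$ of at most $c$ blocks with $H_{E_0}\subseteq A$.

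The group $A$ is normal in $G$ and contains $G_{(S_{E_0})}$. Hence $G/A$ is small, and it is generated by the images of some $g_1,\dots,g_r\in G$. The group $G$ acts on $V=\Hom(A,\C^\times)$ through $G/A$, and $gV_B=V_{gB}$. Define sets of blocks by
\[
W_0=\{B_0\},\qquad W_{k+1}=W_k\cup g_1W_k\cup\dots\cup g_rW_k,
\]
so that $|W_k|\le(r+1)^k$.

Fix a prime $p$. By \eqref{eq:rank}, the images of $V_{W_0},\dots,V_{W_{r+1}}$ in $V/pV$ form an increasing chain of $r+2$ subspaces of dimension at most $r$. So for some $k\le r$ the images of $V_{W_k}$ and $V_{W_{k+1}}$ coincide. This common image is stable under every $g_i$, hence under $G$. By transitivity it contains the image of every $V_B$, and so it is all of $V/pV$.

We have shown that $V_{W_r}+pV=V$ for every prime $p$. Therefore $V_{W_r}=V$, which means that $A\cap H_{W_r}=1$. Then $E=E_0\cup W_r$ has at most $m$ elements and satisfies $H_E=1$. By \eqref{eq:SE}, $S_E$ is a base of size at most $b$.
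\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:helly} and \ref{thm:mrc}}

We start with the Galois case, on which the other two theorems depend.

\begin{proof}[Proof of Theorem \ref{thm:helly}]
Let $N'=h\nu$, with $h$ as in Lemma \ref{lemma:cosets} and $\nu$ as in Proposition \ref{prop:uniruled}. Put $L=L_1\cdots L_s$, $G=\Gal(L/K)$ and $H_i=\Gal(L/L_i)$. The $H_i$ are normal and have trivial intersection, and $L^{H_E}$ is the compositum of the $L_i$ with $i\in E$. The uniruled case is therefore Proposition \ref{prop:uniruled}.

Assume now that $L^{H_E}$ is rationally connected whenever $|E|\le N'$. For these sets $G/H_E$ is small, by Theorem \ref{thm:jordan}. Suppose that $L$ is not rationally connected. Then $R=R(L)$ has positive dimension and is not uniruled. Let $Z$ be the kernel of the action of $G$ on $R$, so that $R/R^G$ is Galois with group $G/Z$.

By Lemma \ref{lemma:cosets}, the normal subgroups $ZH_E/Z$ with $|E|\le h$ have trivial intersection. We apply Proposition \ref{prop:uniruled} to $R/R^G$ and to this family. It gives at most $\nu$ sets $E_k$, each with at most $h$ elements, such that the subfield $R'\subseteq R$ fixed by $\bigcap_kZH_{E_k}$ is not uniruled. But $R'\subseteq L^{H_E}$ for $E=\bigcup_kE_k$, and $|E|\le N'$. So $R'$ is rationally connected of positive dimension, hence uniruled. This is a contradiction.
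\end{proof}

Corollary \ref{cor:cyclic} is the case of the fields $K(f^{1/q})$, where $q$ runs over the maximal prime powers dividing $m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\max\{b,2JN'\}$, with $b$ as in Proposition \ref{prop:base}. By Remark \ref{rmk:orbits}, $L_S$ is rationally connected whenever $|S|\le N$. If $U\supseteq G_{(S)}$ for such an $S$, then $L^U\subseteq L_S$ is rationally connected. The group $\Norm_G(U)/U$ acts faithfully on $L^U$, so it is small.

Let $\Omega_1,\dots,\Omega_s$ be the orbits of $G$ on $\Omega$. By what we have just seen, the transitive group induced by $G$ on each $\Omega_i$ satisfies \eqref{eq:star}. Proposition \ref{prop:base} gives a set $S_i\subseteq\Omega_i$ with $|S_i|\le2J$ and $L_{S_i}=L_{\Omega_i}$. The fields $L_{\Omega_i}$ are Galois over $K$ and their compositum is $L$. A compositum of at most $N'$ of them has the form $L_S$ with $|S|\le2JN'$, and is thus rationally connected. Theorem \ref{thm:helly} now shows that $L$ is rationally connected, and then so are all its subfields $L_S$. This proves (i), and (ii) follows from Theorem \ref{thm:jordan}.
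\end{proof}

For Corollary \ref{cor:roots}, apply Theorem \ref{thm:main} to the cover whose sheets are the distinct roots of $P$. The splitting field is an abelian extension of a Galois extension of $K$ of degree at most $J$, and the abelian group has $n$ generators. Kummer theory gives the $n$ radicals.

\begin{proof}[Proof of Theorem \ref{thm:mrc}]
For $S\subseteq\Omega$ let $\rho(S)$ be the dimension of $R(L_S)$. This is a nondecreasing function of $S$ with values in $\{0,\dots,n\}$. Starting from the empty set, we add at most $N$ sheets at a time, as long as this increases $\rho$. We arrive at a set $S$ with $|S|\le nN$ such that
\[
\rho(S\cup T)=\rho(S)\qquad\text{whenever }|T|\le N.
\]

Let $F=R(L_S)$ and let $\overline F$ be its algebraic closure in $\overline K$. If $|T|\le N$, then $R(L_{S\cup T})$ is algebraic over $F$. Hence $L_{S\cup T}\overline F$ is the function field of the geometric generic fiber of $L_{S\cup T}/R(L_{S\cup T})$, and it is rationally connected over $\overline F$.

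Now extend the base field of the cover from $K$ to $L_S\overline F$, a function field of dimension at most $n$ over $\overline F\cong\C$. The new cover has the same sheets, and the field attached to $T\subseteq\Omega$ is $L_{S\cup T}\overline F$. By Theorem \ref{thm:main}, its Galois closure $L\overline F$ is rationally connected over $\overline F$. So the components of the geometric generic fiber of $L/F$, which are conjugate to each other, are rationally connected. Therefore $R(L)$ is algebraic over $F$, that is, $\rho(S)=\rho(\Omega)$. Any element of $\Omega^{nN}$ whose entries include $S$ gives the required component.
\end{proof}

\begin{remark}
Two related questions are not settled here. We do not know whether the extensions in Theorem \ref{thm:helly} need to be Galois. In the non-Galois case Theorem \ref{thm:main} applies, but its hypothesis involves the conjugates of the $L_i$ as well. We also do not know whether the Kodaira dimension of the Galois closure is attained on a bounded fiber power. A natural first step would be an analogue of Theorem \ref{thm:support} for big divisors.
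\end{remark}

\end{document}
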